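\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cubes}{\boldsymbol{\Delta}}
\DeclareMathOperator{\cube}{cube}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Nonexpanding Mal'cev Algebras are Supernilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sum-product theorem for all Mal'cev algebras whose universe is an irreducible complex algebraic variety and whose operations are morphisms. Such an algebra fails to be supernilpotent exactly when its terms enlarge every well spread finite set by an arbitrarily large power. Nilpotence is not enough to prevent this growth. It follows that a finite set which grows slowly, whatever its position, has a large part inside a supernilpotent algebraic piece. We also show that a nilpotent Mal'cev algebra given by polynomial maps on $\C^d$ is supernilpotent.
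\end{abstract}

\maketitle

\section{Introduction}

This article concerns the growth of finite sets under the operations of an algebra. For algebraic groups, slow growth is explained by nilpotence. For a general algebra this notion splits in two: nilpotence is the vanishing of a nested binary commutator, and supernilpotence is the vanishing of one commutator of high arity. We show that for Mal'cev algebras on complex algebraic varieties it is supernilpotence that governs growth.

We first recall where the two notions come from. The binary commutator of congruences is developed in \cite{fm}. Bulatov introduced the higher commutator \cite{bul}. Aichinger and Mudrinski worked out its properties for Mal'cev algebras \cite{am}, and Opr\v{s}al described it by a relation whose elements are cubes \cite{op}. Moorhead extended the theory of cubes to arbitrary algebras and proved that supernilpotent Taylor algebras are nilpotent \cite{mo}, an implication that fails in general \cite{mm}. For finite algebras the stronger notion has a quantitative meaning. A finite Mal'cev algebra of finite signature is supernilpotent if and only if the logarithm of its free spectrum is bounded by a polynomial, and if and only if it is a product of nilpotent algebras of prime power order \cite{k99,am}. Neither description applies to an infinite algebra.

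Growth inside infinite algebras has been studied one kind of algebra at a time. Erd\H{o}s and Szemer\'edi discovered that a set of integers cannot be nearly closed under both addition and multiplication \cite{ersz}, and Elekes connected this with incidence geometry \cite{el}. There are versions for polynomials in two variables \cite{er}, for rings \cite{tao}, and for linear groups \cite{hr12,bgt,ps}. Elekes and Szab\'o \cite{esz} and Bays and Breuillard \cite{bb} treat general algebraic relations, under a strong general position hypothesis which leaves only commutative groups as exceptions. An example in \cite{bb} shows that other exceptions appear when this hypothesis is dropped. The closest predecessor of our work is the theorem of Bays, Dobrowolski and Zou that nilpotence characterizes the connected complex algebraic groups having nonexpanding sets in weak general position \cite{bdz}. Polynomial automorphisms of the plane are treated in \cite{bz}.

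Our results need no associativity and allow any finite signature. An \emph{algebraic Mal'cev algebra} is an irreducible algebraic variety $A$ with finitely many morphisms $A^n\to A$ among whose terms is a Mal'cev operation. Examples are connected algebraic groups, algebraic loops such as the octonions of norm one, and the group $\C^d$ expanded by any finite list of polynomial maps. For a finite $X\subseteq A$, let $X^{[j]}$ be the set of elements reached from $X$ in at most $j$ rounds of operations. Let $\sigma_c(X)$ be the largest $\sigma$ such that no proper subvariety of complexity at most $c$ contains more than $|X|/\sigma$ points of $X$. We prove the following for every such algebra $\A$ of positive dimension over $\C$.
\begin{enumerate}
\item (Theorem \ref{thm:char}) $\A$ is not supernilpotent if and only if for every $K$ there are $j$ and $c$ such that
\[
|X^{[j]}|>\sigma_c(X)^K\quad\text{whenever $\sigma_c(X)$ is sufficiently large.}
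\]
\item (Theorem \ref{thm:product}) For every $\epsilon>0$ there is $j$ with the following property. If $|X|\ge j$ and $|X^{[j]}|\le|X|^{1+1/j}$, then $|X|^{1-\epsilon}$ points of $X$ lie on an irreducible subvariety of bounded complexity, on which the operations, recentered at a point of $X$, define a supernilpotent algebra.
\item (Corollary \ref{cor:units}) If $\A$ is nilpotent and every morphism $A\to\C^\times$ is constant, then $\A$ is supernilpotent.
\end{enumerate}
The first and third statements are counterparts of the two finite descriptions above. For groups, the first two statements are essentially known from \cite{bdz,bgt}. Our constants come from compactness and are not effective, and we do not know whether the Mal'cev term can be weakened to a Taylor term.

Several of the methods are borrowed. Growth is measured by Hrushovski's coarse dimension \cite{hr13}, and our diffuse measures are a form of the weak general position of \cite{bdz}. The incidence argument is an entropy version of cell decomposition by random sampling \cite{cegsw}. The use of twin polynomials and their iterates is modeled on the finite theory \cite{hm,k93}. The filtration of the translation group comes from the theory of nilspaces \cite{cs}.

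Section \ref{sec:basic} sets up cubes, algebraic Mal'cev algebras, and the notion of a \emph{nonexpanding} algebra. Section \ref{sec:field} proves the incidence estimate and illustrates it with a field. Section \ref{sec:general} proves the two components of the theorem in the title, which we call
\begin{enumerate}
\item[NIL:] a nonexpanding algebra is nilpotent, and
\item[SUP:] a nonexpanding nilpotent algebra is supernilpotent.
\end{enumerate}
Section \ref{sec:char} proves the converse, and Section \ref{sec:product} treats sets in arbitrary position.

\section{Basic Concepts}\label{sec:basic}

\subsection{Notation}
Every algebra has a finite signature and a fixed term $m$ satisfying $m(x,y,y)\approx x\approx m(y,y,x)$. An \emph{$m$-term} is a term built from $m$ alone. The \textbf{translations} of $\A$ are the maps
\[
\tau_{a,b}(x)=m(x,a,b).
\]
Note that $\tau_{a,b}(a)=b$ and that $\tau_{a,a}$ is the identity. A \emph{$Q$-polynomial} is a polynomial operation with constants from $Q\subseteq A$. Set $X^{[0]}=X$, and let $X^{[j+1]}$ consist of $X^{[j]}$ and the values of the basic operations on it. The union of these sets is the subuniverse $\langle X\rangle$.

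The word \emph{variety} always has its geometric meaning. Varieties are reduced and separated, and the ground field is isomorphic to $\C$. Topological words refer to the Zariski topology. We use the basic structure theory of algebraic groups \cite{milne} without comment.

\subsection{Cubes and Commutators}
The vertices of the $n$-cube are the subsets $\omega$ of $n=\{0,\dots,n-1\}$. Let $\cube_i(x,y)\in A^{2^n}$ have the label $y$ at the vertices containing $i$ and the label $x$ elsewhere. These tuples generate a subalgebra $\cubes_n(\A)$ with universe $\Delta_n(\A)$, whose elements we call \textbf{cubes}. By looking at generators, one sees that faces of cubes are cubes, that a cube stays a cube when dummy coordinates are added, and that
\begin{equation}\label{eq:cubes}
\Delta_{n+n'}(\A)\subseteq\Delta_{n'}(\cubes_n(\A)).
\end{equation}
Using $m$ one also gets $\Delta_n(\A\times\B)=\Delta_n(\A)\times\Delta_n(\B)$.

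The \textbf{lower central series} is $\lambda_1=1$, $\lambda_{j+1}=[1,\lambda_j]$, and $\A$ is \textbf{nilpotent} if some $\lambda_j$ is $0$. It is \textbf{$k$-step supernilpotent} if the $(k+1)$-ary commutator $[1,\dots,1]$ is $0$. We rely on the following facts.

\begin{enumerate}
\item[(C1)] A pair $(x,y)$ lies in the $n$-ary commutator $[1,\dots,1]$ if and only if $(x,\dots,x,y)\in\Delta_n(\A)$. A pair $(e,w)$ lies in $[1,\lambda]$ if and only if there are a term $t$ and tuples $a,b,u,v$, with $u\mathrel{\lambda}v$ coordinatewise, such that
\[
t(a,u)=t(a,v),\qquad t(b,u)=e,\qquad t(b,v)=w.
\]
See \cite{op} or \cite[Section 4.3]{mo}.
\item[(C2)] Supernilpotent Mal'cev algebras are nilpotent \cite{am,mo}. The translations of a nilpotent Mal'cev algebra are bijections \cite[Corollary 7.4]{fm}.
\item[(C3)] Suppose $[1,\zeta]=0$, and let $M$ be the $\zeta$-class of an element $o$. Then $M$ is an abelian group with zero $o$, in which $m(u,v,w)=u-v+w$. It acts on $A$ by $a+u=m(u,o,a)$, simply transitively on each $\zeta$-class, and $b-a=m(b,a,o)$ for $a\mathrel{\zeta}b$. Every term $t$ has endomorphisms $r_i$ of $M$ with
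\[
t(a_1+u_1,\dots,a_n+u_n)=t(a_1,\dots,a_n)+\textstyle\sum_i r_iu_i .
\]
See \cite[Propositions 5.7 and 7.1]{fm}.
\end{enumerate}

\begin{lem}\label{lem:normal}
Let $\A$ be $k$-step supernilpotent and let $\gamma\in\Delta_n(\A)$.
\begin{enumerate}
\item If $n>k$, then the top label $\gamma_n$ equals $q_n(\gamma)$, where $q_n$ is an $m$-term in the other labels that depends only on $n$.
\item $\gamma$ is determined by its labels $\gamma_\omega$ with $|\omega|\le k$.
\item There are translations $\tau_S$, for $1\le|S|\le k$, such that each $\gamma_\omega$ is obtained from $\gamma_\emptyset$ by applying, in a fixed order, the $\tau_S$ with $S\subseteq\omega$. The constants of the $\tau_S$ are values of $m$-terms at the labels of $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with the constant cube $\eta$ with label $\gamma_\emptyset$, and run through the nonempty $S\subseteq n$ in order of nondecreasing size. At stage $S$ put $a=\eta_S$ and $b=\gamma_S$, and apply $\tau_S=\tau_{a,b}$ to the labels of $\eta$ at the vertices containing $S$. Afterwards $\eta$ agrees with $\gamma$ at $S$ and at all earlier vertices.

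We check that $\eta$ remains a cube. Before stage $S$, the cubes $\gamma$ and $\eta$ agree on the proper subsets of $S$. So the restriction of $m(\gamma,\eta,a)$ to the subsets of $S$ is $(a,\dots,a,b)$, and this is a cube. Adding dummy coordinates gives an $n$-cube $\kappa$, and the new $\eta$ is $m(\eta,a,\kappa)$.

By (C1) we have $a=b$ when $|S|>k$. Since $a$ is an $m$-term in the labels of $\gamma$ at earlier vertices, all three statements follow.
\end{proof}

A map $\psi$ from $A$ to an abelian group has \textbf{finite degree} if, for some $n\ge1$, the alternating sum $\sum_\omega(-1)^{|\omega|}\psi(\gamma_\omega)$ is zero for all $\gamma\in\Delta_n(\A)$. The same then holds for every larger $n$.

\begin{lem}\label{lem:degree}
Let $\A$ be $k$-step supernilpotent and let $Y\subseteq A$ be closed under $m$. Let $V$ be a finite dimensional vector space of functions on $Y$, on which the $\tau_{a,b}$ with $a,b\in Y$ act by simultaneously unitriangular matrices. If $n>k\dim V$, then the alternating sum of each $\psi\in V$ vanishes on every $\gamma\in\Delta_n(\A)$ with labels in $Y$.
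\end{lem}

\begin{proof}
Regard $\omega$ as a vector of zeros and ones, and put $\omega^S=\prod_{i\in S}\omega_i$. Let $1+N_S$ be the matrix of the translation $\tau_S$ of Lemma \ref{lem:normal}. Then $\psi(\gamma_\omega)$ is the value at $\gamma_\emptyset$ of $\prod_S(1+\omega^SN_S)\,\psi$. Any product of $\dim V$ of the $N_S$ is zero. So $\psi(\gamma_\omega)$ is a polynomial in $\omega$ of degree less than $n$, and its alternating sum is zero.
\end{proof}

\subsection{Algebraic Mal'cev Algebras}

\begin{defn}
An \textbf{algebraic Mal'cev algebra} is a Mal'cev algebra whose universe is an irreducible variety and whose basic operations are morphisms.
\end{defn}

\begin{lem}\label{lem:smooth}
Let $\A$ be an algebraic Mal'cev algebra.
\begin{enumerate}
\item $A$ is smooth. For any $u,e\in A$, some product of two translations sends $u$ to $e$ and has invertible differential at $u$.
\item $m(U,U,U)=A$ for every nonempty open $U\subseteq A$.
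\end{enumerate}
\end{lem}

\begin{proof}
The differential of $\tau_{a,b}$ at $a$ is the identity when $b=a$, so it is injective for all $b$ near $a$. Taking $b$ smooth shows that $a$ is smooth. The pairs $(a,b)$ for which this differential is invertible form an open set containing the diagonal. By irreducibility there is $b$ such that both $(u,b)$ and $(b,e)$ lie in this set. This proves (1).

The differential of $m$ at $(a,a,a)$ is $(x,y,z)\mapsto x-y+z$. Hence $m^{-1}(a)$ is smooth at $(a,a,a)$ and has only one component through that point. This component contains the irreducible sets $\{(a,y,y):y\in A\}$ and $\{(y,y,a):y\in A\}$. Its three projections are therefore onto, and it meets $U^3$.
\end{proof}

In particular, the translations of a nilpotent algebraic Mal'cev algebra are automorphisms of the variety, being bijective morphisms of a smooth variety in characteristic zero.

\begin{lem}\label{lem:generate}
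Let $\A$ be an algebraic Mal'cev algebra. Let $(Z_\alpha)$ be a collection of irreducible constructible subsets of $A$, one of which is a subuniverse $C$ contained in all the others. Then the subuniverse generated by the $Z_\alpha$ is closed and irreducible, and it equals $t(Z_{\alpha_1},\dots,Z_{\alpha_n})$ for some term $t$ and some indices $\alpha_i$.
\end{lem}

\begin{proof}
Call a set $t(Z_{\alpha_1},\dots,Z_{\alpha_n})$ a cell. Cells are irreducible and constructible, and they meet $C$. If $Z$ is a cell, then $m(Z,C,C)\supseteq Z\cup C$. If two cells $Z,Z'$ contain $C$, then $m(Z,C,Z')\supseteq Z\cup Z'$. So the cells form a directed family, and its union is the generated subuniverse. A cell $Z$ of largest dimension is dense in this union. Its closure $\overline Z$ is therefore a subuniverse, and Lemma \ref{lem:smooth}(2) gives $\overline Z=m(Z,Z,Z)$, which is a cell.
\end{proof}

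\begin{cor}\label{cor:closed}
Let $\A$ be an algebraic Mal'cev algebra.
\begin{enumerate}
\item An irreducible constructible subuniverse of a power of $\A$ is closed.
\item $\Delta_n(\A)$ is closed, and it is the image of a power of $A$ under a tuple of terms.
\item Every $\lambda_j$ is closed and irreducible.
\end{enumerate}
\end{cor}

\begin{proof}
Items (1) and (2) are instances of Lemma \ref{lem:generate}, with $C$ the diagonal in (2). For (3), suppose $\lambda_j$ is closed and irreducible. The quadruples
\[
(p,q,r,s)=(t(a,u),t(a,v),t(b,u),t(b,v)),\qquad u\mathrel{\lambda_j}v,
\]
form a closed irreducible subuniverse $N$, by Lemma \ref{lem:generate}. Along with $(p,q,r,s)$ it contains
\[
m\big((p,q,r,s),(p,q,p,q),(p,p,p,p)\big)=(p,p,r,m(s,q,p)).
\]
By (C1), $\lambda_{j+1}$ is the image of $N$ under $(p,q,r,s)\mapsto(r,m(s,q,p))$. Now apply (1).
\end{proof}

We need one classical rigidity statement. A \emph{semiabelian variety} is an extension of an abelian variety by a torus.
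\begin{enumerate}
\item[(R)] If $Y_1,Y_2$ are smooth irreducible varieties and $S$ is semiabelian, then every morphism $Y_1\times Y_2\to S$ has the form $\phi_1(y_1)+\phi_2(y_2)$.
\end{enumerate}
For abelian varieties this is \cite[Chapter II, \S1]{lang}, and for tori it is due to Rosenlicht \cite{ro}. In general, subtract from the morphism its restrictions to the two axes through a base point. By the first case a translate of the difference maps into the torus, and the second case applies.

\subsection{Spread and Nonexpansion}
Fix a finite cover of $A$ by affine open sets, each embedded in an affine space. A closed subset of $A$ has \textbf{complexity at most $c$} if on each chart it is cut out by polynomials of degree at most $c$. For $\dim A>0$, $c\geq1$ and a finite nonempty $X\subseteq A$, the \textbf{spread} of $X$ is
\[
\sigma_c(X)=\frac{|X|}{\max_W|X\cap W|},
\]
where $W$ ranges over the proper closed subsets of complexity at most $c$. Thus $\sigma_c(X)\le|X|$.

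It is convenient to pass to a limit. Fix a nonprincipal ultrafilter on $\nat$, and let $\R^*$ and $\F$ be the ultrapowers of $\R$ and $\C$. The field $\F$ is algebraically closed of characteristic zero and has the cardinality of the continuum, so it is isomorphic to $\C$. A variety or morphism over $\F$ is given by finitely many polynomials, and so it is an ultraproduct of complex ones. Over $\F$, a \emph{measure} means an ultraproduct of finitely supported probability measures, and random variables are understood in the same way. Cardinalities, probabilities and Shannon entropies $H$, taken with natural logarithms, lie in $\R^*$ and obey the usual inequalities. We write $o(1)$ for an infinitesimal.

\begin{defn}
Fix an infinite $R\in\R^*$. A measure $\mu$ on an irreducible variety over $\F$ is \textbf{diffuse} if for every proper closed subset $W$ there is a real $\kappa>0$ with $\mu(W)\le R^{-\kappa}$.

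An algebraic Mal'cev algebra over $\F$ is \textbf{nonexpanding} if, for some infinite $R$ and some real $K$, it carries a diffuse measure whose support $X$ satisfies $|X^{[j]}|\le R^K$ for all $j\in\nat$.
\end{defn}

The support of a diffuse measure is dense.

\begin{lem}\label{lem:diffuse}
\leavevmode
\begin{enumerate}
\item For a diffuse measure, one $\kappa>0$ works for all members of a constructible family of nondense sets.
\item Products of diffuse measures are diffuse, and so are their images under dominant morphisms.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose in each factor of the ultraproduct a member of largest measure. This gives a member of the family of largest measure, and its closure is proper.

The statement about images is clear. Let $W$ be a proper closed subset of $A\times A'$. The $a$ with $\{a\}\times A'\subseteq W$ form a proper closed set, and (1) applies to the remaining fibers of $W$.
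\end{proof}

\section{The case of a field}\label{sec:field}

Over a field, the lines $y=u+xv$ have the property that two points determine a line. The next proposition says that no family with this property can be built from the polynomials of a nonexpanding algebra. It is the only combinatorial input to NIL and SUP.

\begin{prop}\label{prop:incidence}
Let $\A$ be nonexpanding, with $\mu$ and $X$ as in the definition. Then there do not exist a closed irreducible $S\subseteq A$ of positive dimension, $\langle X\rangle$-polynomials $g(z)$ and $F(x;u,v)$ with $x$ an $n$-tuple, and $a,a'\in A^n$ such that
\begin{enumerate}
\item $g$ and $F$ take their values in $S$, and $g(A)$ is dense in $S$, and
\item $(u,v)\mapsto(F(a;u,v),F(a';u,v))$ is dominant as a map $S^2\to S^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that they exist, and write $\ell=(u,v)$ for a point of $S^2$. Let $\Omega$ be the set of $(x,x',\ell)$ such that $\ell$ is an isolated point of its fiber under the map $(F(x;\cdot),F(x';\cdot))$ on $S^2$. This set is open, and the number of isolated points of such a fiber is bounded by a standard integer. By (2), the open set
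\[
O=\{\ell:(a,a',\ell)\in\Omega\text{ and }F(a;\ell)\ne F(a';\ell)\}
\]
is nonempty. Lemma \ref{lem:diffuse} gives a real $\kappa>0$ such that, for all $\ell\in O$ and $s\in S$,
\begin{equation}\label{eq:kappa}
\mu^n\{x:F(x;\ell)=s\}\le R^{-\kappa},\qquad
\mu^{2n}\{(x,x'):(x,x',\ell)\notin\Omega\}\le R^{-\kappa}.
\end{equation}

Embed $A$ in an affine space by a constructible injection, and order it lexicographically by real and imaginary parts. The sets $\{x:F(x;\ell)\le s\}$ belong to a single semialgebraic family. The number of sign patterns of real polynomials of bounded degree in boundedly many variables is polynomial in the number of polynomials \cite{pr}. So there is $C\in\nat$ such that, for $r\ge2$, any $r^2$ of these sets divide $A^n$ into at most $r^C$ pieces. Fix a real $\rho>0$ with $(C+1)\rho<\kappa$, and put $r=\lfloor R^\rho\rfloor$.

\emph{Choice of a random $\ell$.} Consider the random variables $p(z_1,z_2,\dots)$, where the $z_i$ are independent with law $\mu$ and $p$ is an $\langle X\rangle$-polynomial whose image is a dense subset of $S$. The polynomial $g$ gives one. Each is diffuse on $S$ and has entropy at most $K\log R$. Let $h$ be the supremum of the standard parts of their entropies divided by $\log R$. Choose one of them, $u$, with
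\[
H(u)\ge(h-\rho/3)\log R.
\]
Let $v$ be an independent copy of $u$, and put $\ell=(u,v)$. Then $\ell\in O$ with probability $1-o(1)$. Let $x$ have law $\mu^n$, independently of $\ell$, and put $y=F(x;\ell)$. This is again a variable of the kind just considered, so $H(y)\le(h+o(1))\log R$.

\emph{Intervals.} Conditioned on $\ell\in O$, every value of $y$ has probability at most $1/r$, by \eqref{eq:kappa}. Cut $S$ into at most $r+1$ intervals, each of conditional probability at most $2/r$. Let $w(s)$ denote the interval containing $s$. Then
\begin{equation}\label{eq:w}
H(w(y))\ge(\rho-o(1))\log R.
\end{equation}

\emph{Cells.} Let $\ell_1,\dots,\ell_r$ be independent copies of $\ell$, independent of $x$, and put $w_i=w(F(x;\ell_i))$. Once the $\ell_i$ are fixed, the tuple $(w_1,\dots,w_r)$ takes at most $r^C$ values. By the chain rule there is $i$ with
\[
H(w_i\mid w_1,\dots,w_{i-1},\ell_1,\dots,\ell_i)\le C(\log r)/r=o(1).
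\]
Fix values of $\ell_1,\dots,\ell_{i-1}$ for which this bound holds. Then $z=(w_1,\dots,w_{i-1})$ is a function of $x$ with at most $r^C$ values, and $H(w(y)\mid z,\ell)=o(1)$.

Let $x'$ be a copy of $x$ that is conditionally independent of $x$ given $z$, with $(x,x')$ independent of $\ell$. Put $y'=F(x';\ell)$. Given $z$ and $\ell$, the variables $w(y)$ and $w(y')$ are independent and have the same law. Any law $(p_i)$ satisfies $1-\sum p_i^2\le-\sum p_i\log p_i$, so $w(y)\ne w(y')$ has probability $o(1)$. Hence
\begin{equation}\label{eq:close}
H(w(y')\mid w(y))=o(\log R).
\end{equation}

The values of $z$ of probability less than $r^{-C-1}$ have total probability at most $1/r$. Off these values, the law of $(x,x')$ is at most $r^{C+1}\mu^{2n}$. By \eqref{eq:kappa} and the choice of $\rho$, we have $(x,x',\ell)\in\Omega$ with probability $1-o(1)$. In that event $x,x',y,y'$ leave boundedly many possibilities for $\ell$. The support of $\ell$ has size at most $R^{2K}$, so $H(\ell\mid x,x',y,y')=o(\log R)$. Therefore
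\begin{align*}
2H(u)=H(\ell\mid x,x')&\le H(y,y')+o(\log R)\\
&\le H(y)+H(w(y')\mid w(y))+H(y'\mid w(y'))+o(\log R)\\
&=2H(y)-H(w(y))+o(\log R),
\end{align*}
where the last line uses \eqref{eq:close} and the fact that $y'$ has the law of $y$. Divide by $\log R$ and use \eqref{eq:w}. We get $2h-2\rho/3\le2h-\rho$, which is false.
\end{proof}

The following is a form of the classical sum-product theorem.

\begin{cor}\label{cor:field}
The ring $\langle\F;+,-,\cdot\rangle$ is not nonexpanding.
\end{cor}

\begin{proof}
Take $S=\F$, $g(z)=z$, $F(x;u,v)=u+xv$, and any $a\neq a'$.
\end{proof}

Two examples show what to expect in general.

\begin{ex}\label{ex:nil}
Expand the group $\F^\times\times\F$ by the unary operation $(u,a)\mapsto(1,u)$. The kernel of the first projection is central with abelian quotient, so this algebra is nilpotent. For every integer polynomial $p$, some term sends $(u_1,a_1),\dots,(u_n,a_n)$ to $(1,p(u_1,\dots,u_n))$. The choices $p=\prod_i(u_i-1)$ show that the algebra is not supernilpotent. If it were nonexpanding, the first coordinates would contradict Corollary \ref{cor:field}. The proof of SUP finds this configuration in every nilpotent algebra that is not supernilpotent.
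\end{ex}

\begin{ex}
The operation $(a,b)*(a',b')=(a+a'+b^2b'^2,\,b+b')$ from \cite{bb} makes $\C^2$ a nonassociative supernilpotent loop. The set $X$ of integer points with $|a|\le N^4$ and $|b|\le N$ has $|X^{[j]}|=O_j(|X|)$, while $\sigma_c(X)$ is at least a constant multiple of $N$. Section \ref{sec:char} constructs sets of slow growth in every supernilpotent algebra.
\end{ex}

\section{Arbitrary Mal'cev algebras}\label{sec:general}

Subsection \ref{sub:nil} produces the configuration of Proposition \ref{prop:incidence} in any algebra that is not nilpotent. Subsection \ref{sub:trans} studies regular functions on a supernilpotent algebra. Subsection \ref{sub:sup} applies that study to the last central extension in a nilpotent algebra.

\subsection{Proof of NIL}\label{sub:nil}

Call a unary polynomial \textbf{collapsing} if it has the form $t(a,\cdot)$, where $t$ is a term and $t(a',\cdot)$ is constant for some tuple $a'$. The composite of a collapsing polynomial with any unary polynomial, in either order, is collapsing. The next proposition plays the role of Engel's theorem.

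\begin{prop}\label{prop:engel}
Let $\A$ be an algebraic Mal'cev algebra and let $o\in A$. Suppose that every collapsing polynomial that fixes $o$ has nilpotent differential at $o$. Then $\A$ is nilpotent.
\end{prop}

\begin{proof}
Let $d=\dim A$. Define subspaces $V_j(e)$ of the tangent spaces $T_eA$ as follows. Set $V_1(e)=T_eA$, and let $V_{j+1}(e)$ be the span of the spaces $d_uf(V_j(u))$, where $f$ is collapsing and $f(u)=e$. The differential of any unary polynomial carries $V_j$ into $V_j$.

\begin{claim}\label{cl:zero}
$V_{d+1}(e)=0$ for all $e$.
\end{claim}

The differentials at $o$ of the collapsing polynomials fixing $o$ form a semigroup of nilpotent $d\times d$ matrices. By Levitzki's theorem \cite{rr}, any product of $d$ of them is zero.

For $u\in A$, Lemma \ref{lem:smooth} gives polynomials $g$ and $h$ with $g(o)=u$ and $h(u)=o$ whose differentials at these points are invertible. The inverse of $d_u(gh)$ is a linear combination of its powers. Hence the identity of $T_uA$ is a linear combination of maps $d_og\circ d_uh'$, where $h'$ is a polynomial with $h'(u)=o$. Now take a composite of $d$ differentials of collapsing polynomials, and insert this expression for the identity at both ends and between the factors. Every resulting summand contains a product of $d$ members of the semigroup. This proves Claim \ref{cl:zero}.

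\begin{claim}\label{cl:class}
The $\lambda_j$-class of $e$ is contained in a closed irreducible set $S_j(e)$, closed under $m$, such that $T_sS_j(e)\subseteq V_j(s)$ for all $s\in S_j(e)$.
\end{claim}

Take $S_1(e)=A$, and suppose the claim holds for $j$. Given $(e,w)\in\lambda_{j+1}$, choose $t,a,b,u,v$ as in (C1) and put
\[
q(y)=m\big(t(b,y),\,t(a,y),\,t(a,u)\big).
\]
Then $q(u)=e$ and $q(v)=w$. Replacing $b$ by $a$ makes $q$ constant, so $q$ is collapsing in each of its variables when the others are fixed. The image of $\prod_iS_j(u_i)$ under $q$ is an irreducible constructible set containing $e$ and $w$. Let $S_{j+1}(e)$ be generated under $m$ by $\{e\}$ and all these images.

Apply Lemma \ref{lem:generate} to $\langle A;m\rangle$. It shows that $S_{j+1}(e)$ is closed and irreducible, and that it is the image of a product of sets $S_j(\cdot)$ under a polynomial which is collapsing in each variable. By generic smoothness, the differential of this map is surjective at some point. So $T_sS_{j+1}(e)\subseteq V_{j+1}(s)$ for some $s$. Lemma \ref{lem:smooth}(1), applied to $\langle S_{j+1}(e);m\rangle$, transfers the inclusion to every $s$. This proves Claim \ref{cl:class}.

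By the two claims, $S_{d+1}(e)$ is a point for every $e$. Thus $\lambda_{d+1}=0$.
\end{proof}

\begin{thm}[NIL]\label{thm:nil}
A nonexpanding algebraic Mal'cev algebra is nilpotent.
\end{thm}

\begin{proof}
Suppose $\A$ is nonexpanding and not nilpotent. Pick $o\in X$. Proposition \ref{prop:engel} gives a term $t$ and tuples $a,a'$ such that $t(a',\cdot)$ is constant, while $t(a,\cdot)$ fixes $o$ and its differential there is not nilpotent. Put
\[
q(x,x',v)=m\big(t(x,v),t(x',v),t(x',o)\big),\qquad
c(x,x',v)=m\big(q(x,x',v),q(x,x',o),o\big).
\]
Then $c(x',x',v)=o=c(x,x',o)$ identically, and $c(a,a',v)=t(a,v)$. The condition that the differential of $c(x,x',\cdot)$ at $o$ is not nilpotent is open in $(x,x')$ and holds at $(a,a')$. Since $X$ is dense, it holds at a pair $(b,b')$ of tuples from $X$.

Let $f=c(b,b',\cdot)$ and $d=\dim A$. The closures of the sets $f^j(A)$ are irreducible and decreasing, so they are equal to one set $S$ for all $j\ge d$. We have $o\in S$, and $f\colon S\to S$ is dominant. Also $\dim S>0$, because $g=f^d$ has nonzero differential at $o$. Define
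\[
F(x;u,v)=g\big(m(c(x,b',v),o,u)\big).
\]
Then $F(b';u,v)=g(u)$ and $F(b;o,v)=g(f(v))$. Both $g$ and $gf$ are generically finite on $S$. Hence the set of $(u,v)\in S^2$ such that $v$ is isolated in its fiber under $F(b;u,\cdot)$ is open and nonempty, and so is the set where $u$ is isolated in its fiber under $g$. On their intersection, the map $(u,v)\mapsto(F(b;u,v),F(b';u,v))$ has isolated fibers. It is therefore dominant, contrary to Proposition \ref{prop:incidence}.
\end{proof}

\subsection{Translations}\label{sub:trans}

\begin{prop}\label{prop:group}
Let $\A$ be a $k$-step supernilpotent algebraic Mal'cev algebra, and let $G$ be the group generated by its translations.
\begin{enumerate}
\item Applying $g\in G$ to all labels of a cube, or only to the labels at the vertices containing a given $i$, produces a cube.
\item $G$ is a connected nilpotent algebraic group, and its action on $A$ is transitive and regular.
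\end{enumerate}
\end{prop}

\begin{proof}
For $g=\tau_{a,b}$, the two maps in (1) are $\gamma\mapsto m(\gamma,a,b)$ and $\gamma\mapsto m(\gamma,a,\cube_i(a,b))$. These are translations of the nilpotent algebra $\cubes_n(\A)$, so they permute $\Delta_n(\A)$. This proves (1). Transitivity is clear.

Let $g^S$ denote the application of $g$ at the vertices containing $S$. Then $[g^S,h^{S'}]=[g,h]^{S\cup S'}$. By induction, if $g$ lies in the $j$th term of the lower central series of $G$, then $g^S$ permutes the cubes whenever $|S|=j$. For $j=k+1$ we get $(x,\dots,x,gx)\in\Delta_{k+1}(\A)$ for all $x$, so $g=1$. Hence $G$ is nilpotent.

Fix $o\in A$. We show that some finitely generated subgroup of $G$ has a dense orbit. Choose one for which the closure of the orbit of $o$ has the largest possible dimension, and let $O$ be a component of that dimension through $o$. Adjoining $\tau_{o,b}$ to the subgroup does not raise the dimension, so $O$ is also a component of the new orbit closure. Thus a positive power of $\tau_{o,b}$ stabilizes $O$. It follows that the closed sets $\{b:\tau_{o,b}^n(o)\in O\}$, for $n\ge1$, cover $A$. The field is uncountable, so one of them is $A$. The map $b\mapsto\tau_{o,b}^n(o)$ has differential $n\cdot\mathrm{id}$ at $o$, so it is dominant, and $O=A$.

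Let $\Gamma$ be a finite symmetric generating set of this subgroup. Let $\Sigma$ be the finite set of images of $o$ under products of at most $k$ elements of $\Gamma$. An element $g\in G$ is determined by its restriction to $\Sigma$. Indeed, for $g_0,\dots,g_{n-1}\in\Gamma$, the labels $g\,g_0^{\omega_0}\cdots g_{n-1}^{\omega_{n-1}}(o)$ form a cube by (1). By Lemma \ref{lem:normal}(2), $g|_\Sigma$ determines its top label, and so determines $g$ on a dense set.

We may therefore regard $G$ as a subset of $A^\Sigma$. The products of $j$ translations form an irreducible constructible set $P_j$, and $P_j\subseteq P_{j+1}$. For large $j$ these sets have the same closure $P$. Each translation acts on $A^\Sigma$ as an automorphism and maps $P$ into $P$, so $G$ preserves $P$. For $g\in G$ and large fixed $j$, the dense constructible sets $gP_j$ and $P_j$ meet. Thus $G=P_jP_j^{-1}$. It follows that $G$, its multiplication and its action on $A$ are constructible, and that $G$ is dense in $P$.

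A constructible group is constructibly isomorphic to an algebraic group \cite[Section 7.4]{marker}, and ours is connected because $P$ is irreducible. The action is regular on a dense open subset of $G\times A$. The identity $gx=h^{-1}\big((hgh'^{-1})(h'x)\big)$ moves any point into this subset, so the action is regular everywhere.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $\A$ be a supernilpotent algebraic Mal'cev algebra, let $Q\subseteq A$ be dense, and let $\psi$ be a regular function on $A$ that does not have finite degree. Then there is a nonconstant, nowhere vanishing function $\chi$ such that
\begin{enumerate}
\item $\chi(m(x,y,z))=\chi(x)\chi(y)^{-1}\chi(z)$, and
\item $\chi$ is a linear combination of functions $\psi\circ g$, where each $g$ is a product of translations with constants in $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
The regular function $\psi(gx)$ on $G\times A$ is a finite sum of products of a function of $g$ and a function of $x$. So the functions $\psi\circ g$ span a finite dimensional rational $G$-module $V$. A subspace of $V$ that is stable under a translation is stable under its inverse. Hence $V$ is spanned by the $\psi\circ g$ with $g$ a product of translations. These depend regularly on the constants, so constants from $Q$ suffice.

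The image of $G$ in $\mathrm{GL}(V)$ is connected and nilpotent, so it is the direct product of a torus and a unipotent group. By Lemma \ref{lem:degree} the torus is not trivial. Thus $V$ contains a common eigenvector $\chi$ with a nontrivial character. It is nonconstant, and it has no zero because $G$ is transitive. Evaluating $\chi\circ\tau_{y,z}$ at $y$ shows that the eigenvalue of $\tau_{y,z}$ is $\chi(z)/\chi(y)$. This is (1).
\end{proof}

\subsection{Proof of SUP}\label{sub:sup}

We prove SUP together with a purely algebraic statement that has the same proof.

\begin{thm}[SUP]\label{thm:sup}
Let $\A$ be a nilpotent algebraic Mal'cev algebra over $\F$. Suppose that either
\begin{enumerate}
\item[(a)] $\A$ is nonexpanding, or
\item[(b)] every morphism $A\to\F^\times$ is constant.
\end{enumerate}
Then $\A$ is supernilpotent.
\end{thm}

\begin{proof}
We use induction on the nilpotence class, the one element algebra being trivial. Put $Q=\langle X\rangle$ in case (a) and $Q=A$ in case (b), and pick $o\in Q$. Let $\zeta$ be the last nonzero term of the lower central series, and let $M$ be the $\zeta$-class of $o$. By (C3) and Corollary \ref{cor:closed}, $M$ is a commutative algebraic group, and $(a,u)\mapsto(a,a+u)$ is an isomorphism of $A\times M$ onto the closed irreducible set $\zeta$. In particular $M$ is connected.

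The quotient $\B=\A/\zeta$ is an algebraic Mal'cev algebra. Indeed, the quotient of $A$ by the free action of $M$ is a separated algebraic space, and it has a dense open subspace that is a scheme \cite[Tags 04S6 and 06NH]{stacks}. The translations of $\A$ commute with $M$, so they induce a transitive family of automorphisms of the quotient. It is therefore a variety, and the operations descend to it. Both (a) and (b) pass to $\B$. By induction, $\B$ is $k$-step supernilpotent for some $k$.

\begin{claim}\label{cl:finite}
Let $\E\le\A^N$, where $E=\Phi(A^s)$ for a tuple of terms $\Phi$. Let $p$ be an $N$-ary $Q$-polynomial that maps $E$ into $M$ and is constant on the fibers of $E\to B^N$. Then $p$ has finite degree on $\E$.
\end{claim}

Let $M_u$ be the largest unipotent subgroup of $M$. It is a vector group, and $M/M_u$ is semiabelian. Every element of $\Delta_2(\E)$ has the form $(t(a,u),t(a,v),t(b,u),t(b,v))$. Applying (R) to $p(t(x,y))$ modulo $M_u$, we see that the alternating sum $p'$ of $p$ over such a square lies in $M_u$. The pair $(\cubes_2(\E),p')$ satisfies the hypotheses of the claim, by Corollary \ref{cor:closed}. If $p'$ has finite degree then so does $p$, by \eqref{eq:cubes}. So we may assume that $p(E)\subseteq M_u$, and it suffices to show that $\lambda\circ p$ has finite degree for each linear form $\lambda$ on $M_u$.

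The image $\overline\E$ of $\E$ in $\B^N$ is a supernilpotent algebraic Mal'cev algebra. The map $E\to\overline E$ is smooth at some point and is compatible with translations, so it is smooth everywhere. Hence $\lambda\circ p$ descends to a regular function on $\overline E$. Suppose it does not have finite degree. Apply Proposition \ref{prop:dichotomy} to $\overline\E$ and the image of $\Phi(Q^s)$, and pull the result back to $E$. We obtain a nonconstant morphism $\chi\colon E\to\F^\times$ with
\[
\chi(m(x,y,z))=\chi(x)\chi(y)^{-1}\chi(z),\qquad
\chi=\sum_{i=1}^{l}c_i\,\lambda\circ p_i ,
\]
where the $c_i$ are scalars and the $p_i$ are $Q$-polynomials mapping $E$ into $M_u$.

In case (b) this is impossible, because $\chi\circ\Phi$ is nonconstant in one of its variables. In case (a), let $\nu$ be the image of $\mu^s$ under $\chi\circ\Phi$. It is a diffuse measure on $\F$ with support $U=\chi(\Phi(X^s))$. Rescale $\chi$ so that $\chi(y_0)=1$ for some $y_0\in\Phi(X^s)$. Then $\chi(y)\chi(y')=\chi(m(y,y_0,y'))$.

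Fix $j\in\nat$, and form $U^{[j]}$ in the ring $\F$. Its elements are signed sums of boundedly many products of boundedly many elements of $U$. So each of them has the form
\[
\sum_\alpha\pm\chi(y_\alpha)=\sum_{i=1}^{l}c_i\,\lambda\Big(\sum_\alpha\pm p_i(y_\alpha)\Big),
\]
where the $y_\alpha\in E$ have coordinates in $X^{[j']}$ for some $j'\in\nat$ depending only on $j$. The inner sums are computed in $M$ by means of $m$ and $o$, so they lie in $X^{[j'']}$ for some $j''\in\nat$ depending only on $j$. Thus $|U^{[j]}|\le R^{lK}$. Since $l$ does not depend on $j$, this contradicts Corollary \ref{cor:field}. Claim \ref{cl:finite} is proved.

Now let $n=k+1$, and let $q=q_n$ be the term of Lemma \ref{lem:normal}. For $\gamma\in\Delta_n(\A)$, the top label $\gamma_n$ is congruent to $q(\gamma)$ modulo $\zeta$. Put
\[
\partial\gamma=\gamma_n-q(\gamma)\in M.
\]
Let $f$ be an $r$-ary basic operation, with endomorphisms $r_i$ as in (C3). For cubes $\gamma^1,\dots,\gamma^r$ we have
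\begin{equation}\label{eq:defect}
\partial f(\gamma^1,\dots,\gamma^r)=\sum_ir_i\,\partial\gamma^i+e_f(\gamma^1,\dots,\gamma^r),
\end{equation}
where
\[
e_f(\gamma^1,\dots,\gamma^r)=f\big(q(\gamma^1),\dots,q(\gamma^r)\big)-q\big(f(\gamma^1,\dots,\gamma^r)\big)\in M.
\]
The map $e_f$ is the restriction of a $Q$-polynomial to $\Delta_n(\A)^r$. Since $q$ is an $m$-term, its endomorphisms are multiplications by integers, and these commute with the $r_i$. So $e_f$ does not change when elements of $M$ are added to the labels. By Claim \ref{cl:finite}, $e_f$ has finite degree on $\cubes_n(\A)^r$. The signature is finite, so there is $n'\ge1$ such that the alternating sum of every $e_f$ vanishes on $n'$-cubes.

By \eqref{eq:cubes}, we may view $\Gamma\in\Delta_{n+n'}(\A)$ as an $n'$-cube whose labels $\Gamma^\omega$ are $n$-cubes. Consider the equation
\[
\sum_{\omega\subseteq n'}(-1)^{|\omega|}\,\partial\,\Gamma^\omega=0.
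\]
It holds when $\Gamma$ is a generator, because then either all $\Gamma^\omega$ are equal or all of them are constant. By \eqref{eq:defect} and the choice of $n'$, its solutions are closed under the basic operations. So it holds for all $\Gamma$. For $\Gamma=(x,\dots,x,y)$ it says that $y-x=0$. By (C1), $\A$ is supernilpotent.
\end{proof}

Since $\F\cong\C$, case (b) gives the following.

\begin{cor}\label{cor:units}
A nilpotent complex algebraic Mal'cev algebra with no nonconstant morphism to $\C^\times$ is supernilpotent. In particular, nilpotence and supernilpotence coincide for Mal'cev algebras given by finitely many polynomial operations on $\C^d$.
\end{cor}

Example \ref{ex:nil} shows that the hypothesis on morphisms cannot be dropped. Theorems \ref{thm:nil} and \ref{thm:sup} together give the theorem in the title.

\begin{thm}\label{thm:main}
Nonexpanding algebraic Mal'cev algebras are supernilpotent.
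\end{thm}

\section{A characterization of supernilpotence}\label{sec:char}

We now construct sets of slow growth in a supernilpotent algebra. They are built from torsion points in the semiabelian directions and from boxes in the unipotent directions.

\begin{prop}\label{prop:converse}
Let $\A$ be a supernilpotent algebraic Mal'cev algebra of positive dimension over $\C$. There is $K$ such that, for all $j$ and $c$, there are finite sets $X\subseteq A$ with $\sigma_c(X)$ arbitrarily large and $|X^{[j]}|\le\sigma_c(X)^K$.
\end{prop}

\begin{proof}
Let $G$ be as in Proposition \ref{prop:group}, let $Z$ be its center, and let $G_o$ be the stabilizer of a point $o$. Let $U$ be the unipotent radical of the largest connected affine subgroup of $G$. By Chevalley's theorem, $S=G/U$ is semiabelian.

The group $G/Z$ is unipotent, being the adjoint image of a connected nilpotent group. The action is faithful and transitive, so $G_o\cap Z=1$. Hence $G_o$ is unipotent and lies in $U$. We obtain an equivariant morphism $\pi\colon A\to S$ with $\pi(o)=0$, whose fibers are the orbits of $U$. Each fiber is an affine space. For $Y=U\cdot o$ there are one parameter subgroups $u_i$ of $U$ such that
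\[
\phi(z)=u_1(z_1)\cdots u_e(z_e)\cdot o
\]
is an isomorphism $\C^e\to Y$.

The group $G/ZU$ is both unipotent and semiabelian, so it is trivial. Thus $Z\to S$ is surjective, and its kernel is a vector group. It follows that $Z$ is connected and that its torsion subgroup $\Lambda$ maps isomorphically onto the torsion subgroup of $S$, which is dense in $S$. In the classical topology, the closure of $\Lambda$ is a compact torus $\mathbb T\cong(\R/\Z)^b$.

If $a$ and $a'$ lie in one fiber of $\pi$, then $\tau_{a,a'}\in U$. The group $U$ acts locally unipotently on the regular functions of the fiber. So Lemma \ref{lem:degree} shows that
\begin{equation}\label{eq:fiber}
\text{\parbox{0.8\textwidth}{a regular function on a fiber of $\pi$ has zero alternating sum on all cubes of large enough dimension with labels in that fiber.}}
\end{equation}

Let $t$ be an $n$-ary term. By (R), applied to $(g,g')\mapsto\pi(t(gg'\cdot(o,\dots,o)))$, there is a homomorphism $r_t\colon G^n\to S$ with
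\[
\pi(t(g\cdot x))=\pi(t(x))+r_t(g)\qquad(g\in G^n,\ x\in A^n).
\]
It is trivial on $U^n$, and its restriction to $\Lambda^n$ lifts to a homomorphism $\tilde r_t\colon\Lambda^n\to\Lambda$.

\begin{claim}\label{cl:torsion}
$t(g\cdot x)=\tilde r_t(g)\cdot t(x)$ for $g\in\Lambda^n$ and $x\in A^n$.
\end{claim}

Fix $x$. The map $\beta(g)=\tilde r_t(g)^{-1}\cdot t(g\cdot x)$ takes its values in one fiber of $\pi$. By Proposition \ref{prop:group}(1), it sends every parallelepiped $(g\prod_{i\in\omega}g_i)_\omega$ in $\Lambda^n$ to a cube. Let $\psi$ be a regular function on the fiber. By \eqref{eq:fiber}, the sequence $l\mapsto\psi(\beta(g^l))$ is a polynomial in $l$. It is also periodic, so it is constant. Regular functions separate the points of the fiber, so $\beta(g)=\beta(1)$. This proves Claim \ref{cl:torsion}.

Let $\tau$ be the translation $\tau_{t(o,\dots,o),o}$. Then $\tau\circ t$ maps $Y^n$ into $Y$. Define a polynomial map
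\[
\hat t=\phi^{-1}\circ\tau\circ t\circ(\phi\times\dots\times\phi)\colon\C^{en}\to\C^e.
\]
Fix a finitely generated field $k_0$ over which $\A$, $o$ and $\phi$ are defined.

\begin{claim}\label{cl:degree}
The coefficients of $\hat t$ lie in $k_0$, and its degree is less than a number $L$ that does not depend on $t$.
\end{claim}

The first statement is clear. Choose $L$ so that \eqref{eq:fiber} holds in dimension $L$ for all coordinates of $\phi^{-1}$. By Proposition \ref{prop:group}(1), $\phi$ sends parallelepipeds in $\C^e$ to cubes. So all $L$th differences of $\hat t$ vanish. This proves Claim \ref{cl:degree}.

Let $\xi_1,\dots,\xi_s$ be a transcendence basis of $k_0$, and choose a basis of $k_0$ over $\mathbb Q(\xi)$, say with $D$ elements. Fix $j$. The set $X^{[j]}$ is a union of sets $t(X^n)$, for $t$ in a finite list of terms that does not depend on $X$. Expand the maps $\hat t$ for these terms in the chosen basis and clear denominators. Each $\hat t$ is then described by $eD$ polynomials of degree less than $L$ with coefficients in $\Z[\xi]$. Choose $J$ greater than the degree of all these coefficients in each $\xi_i$.

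For a large integer $h$, let $P$ be the set of polynomials in $\xi$ that have degree less than $J$ in each variable and coefficients in $\{0,\dots,h-1\}$. Put $N=|P|=h^{J^s}$, let $\Lambda[N]$ be the $N$-torsion subgroup of $\Lambda$, and let
\[
X=\Lambda[N]\cdot\phi(P^e).
\]
At arguments from $P$, each of the $eD$ polynomials takes values in $\Z[\xi]$ of degree less than $LJ$ in each variable, with coefficients of absolute value at most $h^L$ when $h$ is large. So it takes at most $h^{(L+1)(LJ)^s}=N^{(L+1)L^s}$ values. By Claim \ref{cl:torsion},
\[
|t(X^n)|\le N^{K_0},\qquad\text{where }K_0=b+eD(L+1)L^s .
\]
The number $K_0$ does not depend on $j$.

It remains to bound the spread. The map $\Psi\colon\mathbb T\times\C^e\to A$ given by $\Psi(g,z)=g\cdot\phi(z)$ is injective and has dense image. Write its domain as $E_1\times\dots\times E_{b+e}$, where each factor is a circle or a copy of $\C$. Then $X$ is the image of a grid with $N$ points in each factor. Let $W$ be a proper closed subset of complexity at most $c$, and put
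\[
W_i=\{(x_{i+1},\dots,x_{b+e}):\Psi(E_1\times\dots\times E_i\times\{(x_{i+1},\dots,x_{b+e})\})\subseteq W\}.
\]
Thus $W_0=\Psi^{-1}(W)$ and $W_{b+e}$ is empty. Every point of $W_0$ has an index $i$ with $(x_i,\dots,x_{b+e})\in W_{i-1}$ and $(x_{i+1},\dots,x_{b+e})\notin W_i$.

Over a point outside $W_i$, the section of $W_{i-1}$ is a proper subset of $E_i$. It is real analytic if $E_i$ is a circle and algebraic if $E_i=\C$, so it is finite. These sections, for all $W$, belong to one family definable in the o-minimal structure $\R_{\mathrm{an}}$ \cite{vdd}. Their sizes are therefore bounded by a constant $C$ depending only on $\A$ and $c$. Hence $|X\cap W|\le(b+e)C|X|/N$.

So $\sigma_c(X)$ is at least a constant multiple of $N$, while $|X^{[j]}|$ is at most a constant multiple of $N^{K_0}$. Take $K=K_0+1$ and let $h$ tend to infinity.
\end{proof}

\begin{thm}\label{thm:char}
Let $\A$ be an algebraic Mal'cev algebra of positive dimension over $\C$. The following are equivalent.
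\begin{enumerate}
\item $\A$ is supernilpotent.
\item There is $K$ such that, for all $j$ and $c$, there are finite $X\subseteq A$ with $\sigma_c(X)$ arbitrarily large and $|X^{[j]}|\le\sigma_c(X)^K$.
\item The extension of $\A$ to $\F$ is nonexpanding.
\end{enumerate}
In particular, if $\A$ is not supernilpotent, then for every $K$ there are $j$ and $c$ such that $|X^{[j]}|>\sigma_c(X)^K$ for all finite $X$ with $\sigma_c(X)$ sufficiently large.
\end{thm}

\begin{proof}
Proposition \ref{prop:converse} shows that (1) implies (2). Assume (2), and choose sets $X_i$ with $R_i=\sigma_i(X_i)\ge i$ and $|X_i^{[i]}|\le R_i^K$. Let $R$ be the class of $(R_i)$, and let $\mu$ be the ultraproduct of the uniform measures on the $X_i$. A proper closed subset $W$ over $\F$ is an ultraproduct of proper closed sets of bounded complexity, so $\mu(W)\le1/R$. This gives (3). Finally, (3) implies (1) by Theorem \ref{thm:main}, because $\A$ is a subalgebra of its extension.
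\end{proof}

\section{Sets in arbitrary position}\label{sec:product}

A set that is not spread may concentrate on something like a coset, which is not a subalgebra. To allow for this, we recenter the operations. For $o\in A$, let $\A_o$ have the operation $m$ and, for each basic operation $f$ of $\A$, the operation
\[
f_o(x)=m\big(f(x),f(o,\dots,o),o\big).
\]
If $\{o\}$ is a subuniverse, for instance if $\A$ is idempotent, then $f_o=f$. For a group, the nonempty subsets closed under $m(x,y,z)=xy^{-1}z$ are the cosets of subgroups.

\begin{thm}\label{thm:product}
Let $\A$ be an algebraic Mal'cev algebra over $\C$ and let $\epsilon>0$. There is $j$ with the following property. If $X\subseteq A$ is finite, $|X|\ge j$, and $|X^{[j]}|\le|X|^{1+1/j}$, then there are a closed irreducible $Y\subseteq A$ of complexity at most $j$ and a point $o\in X\cap Y$ such that
\begin{enumerate}
\item $|X\cap Y|\ge|X|^{1-\epsilon}$, and
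\item $Y$ is the universe of a $j$-step supernilpotent subalgebra of $\A_o$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $X_i$ is a counterexample for $j=i$, for every $i$. Let $X$ be the ultraproduct of the $X_i$, and put $R=|X|$. Then $|X^{[j]}|\le R^{1+o(1)}$ for all $j\in\nat$. Among the closed irreducible sets $Y$ over $\F$ with $|X\cap Y|\ge R^{1-o(1)}$, choose one of least dimension. By minimality, the uniform measure $\mu$ on $X'=X\cap Y$ is diffuse on $Y$.

Let $f$ be a basic operation or the identity map, of arity $n$, and define
\[
G(x,y,z)=m(f(x),f(y),z)\qquad(x,y\in Y^n,\ z\in Y).
\]
We show that $G$ takes its values in $Y$. The closure $Y'$ of its image is irreducible and contains $Y$. Suppose $\dim Y'>\dim Y$. Let $O$ be the open set of $(x,y,z)$ such that $z$ is isolated in its fiber under $G(x,y,\cdot)$. It contains the points with $x=y$, so it has $\mu^{2n+1}$-measure $1-o(1)$.

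Choose $(x,y,z)$ and $(x',y',z')$ independently with law $\mu^{2n+1}$. The values of $G$ at such points lie in some $X^{[j]}$. By the Cauchy--Schwarz inequality, the probability that both points lie in $O$ and have the same value is at least $R^{-1-o(1)}$.

On the other hand, the sets $G(x',y',Y)$ form a constructible family of nondense subsets of $Y'$. By Lemma \ref{lem:diffuse}, $G(x,y,z)\in G(x',y',Y)$ has probability at most $R^{-\kappa}$ for a real $\kappa>0$. Given $x,y,z,x',y'$, only boundedly many $z'$ with $(x',y',z')\in O$ give the same value. So the same probability is at most $R^{-1-\kappa+o(1)}$. This contradiction shows that $Y'=Y$.

Pick $o\in X'$. We have shown that $Y$ is closed under $m$ and under every $f_o$. The resulting algebra $\Y$ is an algebraic Mal'cev algebra over $\F$, and $\mu$ witnesses that it is nonexpanding. By Theorem \ref{thm:main}, it is $k$-step supernilpotent for some $k$.

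Write $Y$ as an ultraproduct of closed sets $Y_i$ of bounded complexity, and $o$ as the class of $(o_i)$. For almost all $i$, the set $Y_i$ is an irreducible subuniverse of $\A_{o_i}$, and $|X_i\cap Y_i|\ge|X_i|^{1-\epsilon}$. By Corollary \ref{cor:closed}, $\Delta_{k+1}(\Y)$ is closed, so it too is an ultraproduct of closed sets. For almost all $i$, the corresponding set is a subuniverse of $\Y_i^{2^{k+1}}$ that contains the generating cubes and contains no $(x,\dots,x,y)$ with $x\ne y$. By (C1), $\Y_i$ is $k$-step supernilpotent. For large $i$ this contradicts the choice of $X_i$.
\end{proof}

The conclusion cannot be strengthened to any smaller class of algebras. Indeed, let $\A$ be supernilpotent of positive dimension, and let $X$ be given by Proposition \ref{prop:converse} with $jl$ in place of $j$. Then $|X^{[jl]}|\le|X|^K$, so one of the sets $X'=X^{[ji]}$ with $i<l$ satisfies $|X'^{[j]}|\le|X'|^{1+K/l}$. It contains the well spread set $X$. Thus every supernilpotent algebraic Mal'cev algebra of positive dimension contains large sets that grow as slowly as Theorem \ref{thm:product} demands and that lie on no proper subvariety of a prescribed complexity.

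\end{document}
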